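\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathrm{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\TC{\mathrm{TC}}
\def\Bil{\mathrm{Bil}}
\def\Sym{\mathrm{sb}}
\def\Emb{\mathrm{Emb}}

\title{Nonsingular bilinear maps and the topological complexity of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any Euclidean immersion of a real projective space $\P^m$ gives rise to nonsingular bilinear maps, with no loss of efficiency, once a positive multiple of a high power of $2$ is added to $m$. We deduce that bilinear maps attain Davis's nonimmersion bound, up to an absolute constant, in infinite families with arbitrarily many binary ones. In these families the number of dimensions saved is asymptotically six times the number saved by Milgram's maps. We also prove that symmetric axial maps compute the symmetric topological complexity of $\P^m$ exactly for all $m\geq2$.
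\end{abstract}

\section{Outline of the paper}
We compare two numbers attached to the real projective space $\P^m$: its topological complexity, which is essentially its immersion dimension, and the size of the smallest target of a nonsingular bilinear map on $\R^{m+1}$. The main results are stated in Section~\ref{results}. Theorem~\ref{main} converts immersions into bilinear maps, and is proved in Sections~\ref{cross} and~\ref{construction}. Theorem~\ref{sharp} determines both numbers up to an absolute constant in families where they lie arbitrarily far below $2m$, and is proved in Section~\ref{obstruction}.

\medskip
Our starting point was the work of Dom\'{\i}nguez, Gonz\'alez and Landweber~\cite{DGL}. There the symmetric topological complexity of $\P^{2^i+\delta}$, $\delta\leq2$, is settled by matching lower bounds with known constructions, and the question behind this paper is how far constructions can follow the lower bounds in general. Section~\ref{symmetric} returns to the symmetric invariant, and removes the ambiguity of one dimension in its description by axial maps (Theorem~\ref{sym}).

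\section{Nonsingular bilinear maps}\label{results}
Write $\alpha(m)$ for the number of ones in the binary expansion of $m$. A bilinear map is \emph{nonsingular} if it vanishes only when one of its arguments does. Let $\Bil(m)$ be the least $n$ for which there is a nonsingular bilinear map
$$\R^{m+1}\times\R^{m+1}\to\R^{n+1}.$$
The problem of finding this number goes back to Hopf~\cite{Hopf} and Stiefel.

\medskip
An \emph{axial map} will mean a continuous map $S^m\times S^m\to S^n$ which is odd in each variable. The least $n$ for which one exists is the reduced topological complexity $\TC(\P^m)$~\cite{FTY}. This equals $m$ for $m=1,3,7$, and is the Euclidean immersion dimension of $\P^m$ otherwise~\cite{AGJ}. The classical upper bound is that of Milgram and Lam~\cite{Milgram,Lam68}:
\begin{equation}\label{milgram}
\TC(\P^m)\leq\Bil(m)\leq2m-\alpha(m).
\end{equation}
The main lower bound is Davis's theorem~\cite{Davis}:
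\begin{equation}\label{davis}
\P^{2(k+\alpha(k)-1)}\ \mbox{ does not immerse in }\ \R^{4k-2\alpha(k)}.
\end{equation}

Axial maps can be produced by homotopy theory, whereas bilinear maps are rigid objects. Our main result says that every axial map can nevertheless be matched by bilinear maps at all the $2$-adically nearby larger values of $m$.

\begin{theorem}\label{main}
For every $m\geq1$ there is an integer $K$ such that, for all $N\geq1$,
$$\Bil(m+2^KN)\leq\TC(\P^m)+2^{K+1}N-\alpha(N).$$
\end{theorem}

Thus, if $\P^m$ immerses in $\R^{2m-s}$, then $\Bil(n)\leq2n-s-\alpha(n-m)$ for every $n>m$ congruent to $m$ modulo $2^K$. In particular $\Bil(2^i+m)\leq2^{i+1}+\TC(\P^m)-1$ for all large $i$. For $m=1,3,7$ the bounds are those that Milgram obtains from the division algebras. The theorem allows an arbitrary immersion to take the place of a division algebra.

\begin{theorem}\label{sharp}
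There is an absolute constant $c$ with the following property. Let $a\geq2$ and $k=2^{l_1}+\cdots+2^{l_a}$, where each $l_i$ is sufficiently large in terms of $a,l_1,\ldots,l_{i-1}$. Then, for $m=2(k+a-1)$,
$$2m-6a+5\leq\TC(\P^m)\leq\Bil(m)\leq2m-6a+c.$$
\end{theorem}

The first inequality is~(\ref{davis}). Since $\alpha(m)=a+\alpha(a-1)$, the last one replaces the term $\alpha(m)$ in~(\ref{milgram}) by $6\alpha(m)-O(\log\alpha(m))$. The kernel of a bilinear map, taken on the tensor product, is a space of matrices, and this gives the following restatement.

\begin{corollary}
For $m$ as in Theorem~\emph{\ref{sharp}}, the largest dimension of a linear space of real $(m+1)\times(m+1)$ matrices containing no matrix of rank one lies between $m^2+6a-c$ and $m^2+6a-5$.
\end{corollary}

As far as we know, the published constructions of bilinear maps improve the second inequality in~(\ref{milgram}) only by a bounded amount. Dom\'{\i}nguez and Lam~\cite{DL} give the history and recent examples, and~\cite{Cassese} describes the role of $\Bil(m)$ in Korn's inequality. The earlier work closest in spirit to Theorem~\ref{main} is Lam's~\cite{Lam79}, which uses homotopy theory to prove the existence of certain families of nonsingular bilinear maps. For arguments of unequal dimensions, the axial and the bilinear problems are known to have different answers in general~\cite{GitlerLam}.

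\medskip
We do not decide whether $\Bil(m)=\TC(\P^m)$ for all $m$. In Theorem~\ref{main} each added binary digit saves one dimension, although it may save more topologically. Also, the exponents in Theorem~\ref{sharp} must grow quickly, so that theorem concerns a thin set of integers.

\section{Symmetric topological complexity}\label{symmetric}
Let $\Sym(m)$ be the least $n$ for which there is an axial map $f\colon S^m\times S^m\to S^n$ with $f(x,y)=f(y,x)$. Berrick, Feder and Gitler~\cite{BFG} proved that, in the metastable range, the embedding dimension $\Emb(\P^m)$ is either $\Sym(m)$ or $\Sym(m)+1$. Which alternative holds is recorded as an open question in~\cite[Section~4.2]{GL}. The symmetric topological complexity $\TC^S$ and its homotopy invariant variant $\TC^\Sigma$ satisfy
\begin{equation}\label{chain}
\Sym(m)\leq\TC^\Sigma(\P^m)\leq\TC^S(\P^m)
\end{equation}
by~\cite{BGRT,Gon18}, and Gonz\'alez~\cite{Gon18} asks whether the last two numbers can differ.

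\begin{theorem}\label{sym}
For $m\geq2$, $\ \Sym(m)=\TC^\Sigma(\P^m)=\TC^S(\P^m)$.
\end{theorem}

By~\cite[Section~3]{DGL}, it follows that $\Emb(\P^m)=\Sym(m)$ for all $m\geq2$ outside the set $\{6,7,11,12,14,15\}$.

\medskip
The proof is a bordism version of the suspension property of the coindex found by Conner and Floyd~\cite{CF}. Here and in Section~\ref{obstruction} we use the following criterion.

\begin{lemma}[{Koschorke~\cite[Theorem~3.7]{Koschorke}}]\label{kosch}
Let $E$ be a vector bundle of rank $n$ over a closed manifold $B$ with $\dim B<2n-2$. Then $E$ has a nowhere zero section if and only if the zero set of a generic section represents zero in the normal bordism group $\Omega_{\dim B-n}(B;E-TB)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\emph{\ref{sym}}]
The dihedral group $D_8$ acts on the Stiefel manifold $V_{m+1,2}$ by permuting the two vectors and changing their signs. Let $B$ be the orbit manifold, of dimension $2m-1$. Let $\lambda$ be the line bundle over $B$ given by the sign of the permutation. By~\cite{GL}, $\TC^S(\P^m)$ is the least $n$ for which $n\lambda$ has a nowhere zero section.

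The same group acts on $S^m\times S^m$. On the complement of the two diagonals $y=\pm x$ we use the coordinates
$$\left(\frac{x+y}{|x+y|},\frac{x-y}{|x-y|}\right)\in V_{m+1,2},\qquad t=\langle x,y\rangle\in(-1,1).$$
They identify the orbit space of this complement with the open disc bundle $D$ of $\lambda$. Symmetric maps to $\R^{n+1}$ which are odd in each variable restrict to sections of $(n+1)\lambda$ over $D$.

Let $f$ be a symmetric axial map to $S^n$ with $n>m$. The map $\P^m\to S^n$ given by $f(x,x)$ is null-homotopic. By equivariant homotopy extension we may therefore assume $f(x,\pm x)=(\pm1,0,\ldots,0)$. Take a generic section $g$ of $n\lambda$ over $B$ and put $f_0=(t,(1-t^2)g)$. This is continuous on $S^m\times S^m$ and agrees with $f$ on both diagonals, so the linear homotopy from $f_0$ to $f$ has no zeros near them. After the homotopy is made transverse, its zero set is a compact null-bordism of $f_0^{-1}(0)=g^{-1}(0)$ in $D$, with coefficients in
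$$(n+1)\lambda-TD=n\lambda-TB.$$
Project it to $B$. Since $2m-1<2n-2$, Lemma~\ref{kosch} gives $\TC^S(\P^m)\leq n$.

It remains to exclude $\Sym(m)\leq m$. This would force $m\in\{3,7\}$, and the preceding paragraph would give $\TC^S(\P^m)\leq m+1$. But $\TC^S(\P^3)=5$ and $\TC^S(\P^7)\geq9$~\cite{Gon11,DGL}. The theorem now follows from~(\ref{chain}).
\end{proof}

\begin{remark}
The bilinear maps built below are not symmetric. We do not know whether Theorem~\ref{main} has an analogue for embeddings and symmetric bilinear maps.
\end{remark}

\section{A cross product over $\R(w)$}\label{cross}
An alternating trilinear form $\phi$ has \emph{no singular lines} if $\phi(x,y,-)\neq0$ whenever $x$ and $y$ are linearly independent. Over $\R$ this is possible only in dimensions $1$, $3$ and $7$~\cite{DS}. Over the field $\R(w)$ we construct such forms in every dimension $2^j-1$, with coefficients of degree at most one in $w$. The method resembles Cayley--Dickson doubling over function fields (cf.~\cite{Brown}), but each step passes to a subfield instead of adjoining a variable.

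Inner products and other multilinear maps are extended to polynomial and rational coefficients without change of notation. The cross product of $\phi$ is defined by $\langle x\times y,z\rangle=\phi(x,y,z)$.

\begin{lemma}\label{doubling}
For each $j\geq1$ there are a Euclidean space $W$ of dimension $2^j-1$, real alternating trilinear forms $\phi^0,\phi^1$ on $W$, and a subspace $W_*\subset W$ of dimension $j$ such that:
\begin{itemize}
\item[\emph{(a)}] $\phi=\phi^0+w\phi^1$ has no singular lines over $\R(w)$;
\item[\emph{(b)}] for $h\in W_*$ we have $\phi^1(h,-,-)=0$, and $|h\times y|^2=|h|^2|y|^2-\langle h,y\rangle^2$ for all $y\in W$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j=1$ take $W=W_*=\R$ and $\phi=0$. Suppose the data are given for $j$, with the variable called $t$, and put $w=t^2$. For $f_0,f_1\in\R(w)$ let $T(f_0+tf_1)=f_1$. Write vectors of $W\otimes\R(t)$ as $x=x_0+tx_1$ with $x_0,x_1\in W\otimes\R(w)$, and set
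$$\omega(x,y)=\langle x_0,y_1\rangle-\langle x_1,y_0\rangle.$$
For $y\neq0$ we have
\begin{equation}\label{aniso}
\omega(y,ty)=\langle y_0,y_0\rangle-w\langle y_1,y_1\rangle\neq0,
\end{equation}
because this function is positive at all but finitely many negative values of $w$.

Let $W'=W\oplus W\oplus\R$, so that $W'\otimes\R(w)=(W\otimes\R(t))\oplus\R(w)$. Define
$$\phi'\bigl((x,a),(y,b),(z,c)\bigr)=T\phi(x,y,z)+a\,\omega(y,z)+b\,\omega(z,x)+c\,\omega(x,y).$$
This form is alternating and trilinear over $\R(w)$. For real vectors of $W'$, the polynomial $\phi(x,y,z)$ has degree at most $4$ in $t$. Hence the coefficients of $\phi'$ have degree at most one in $w$.

Suppose $\phi'((x,a),(y,b),-)=0$ for two independent vectors. After changing the basis of their span we have $b=0$, and then $y\neq0$. Evaluating on $(ty,0)$ gives $a=0$, by~(\ref{aniso}). Now $T\phi(x,y,z)=0$ for all $z$. Using both $z$ and $tz$, we get $\phi(x,y,-)=0$, so $x=(\rho_0+t\rho_1)y$ with $\rho_0,\rho_1\in\R(w)$. Evaluating on $(0,1)$ gives $\rho_1\omega(y,ty)=0$. Thus $\rho_1=0$, which contradicts independence. This proves~(a).

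Let $W'_*$ consist of the vectors $(h,0,a)$ with $h\in W_*$ and $a\in\R$. The definition of $\phi'$ gives
$$(h,0,a)\times(y_0,y_1,b)=\bigl(h\times y_1-ay_1,\ \ h\times y_0+ay_0-bh,\ \ \langle h,y_1\rangle\bigr),$$
which does not involve $w$. Since $h\times y_i$ is orthogonal to $h$ and to $y_i$, the squared length of this vector is
$$(|h|^2+a^2)(|y_0|^2+|y_1|^2+b^2)-(\langle h,y_0\rangle+ab)^2.$$
This proves~(b).
\end{proof}

Put $A=\R\oplus W$ and $A_*=\R\oplus W_*$, of dimensions $2^j$ and $j+1$. Define an alternating map with values in $W\otimes\R(w)$ by
$$\mu\bigl((a,x),(b,y)\bigr)=x\times y+ay-bx.$$
We write $\mu=\mu^0+w\mu^1$, with real bilinear maps $\mu^0,\mu^1\colon A\times A\to W$.

\begin{corollary}\label{mu}
If $x,y\in A\otimes\R(w)$ and $\mu(x,y)=0$, then $x$ and $y$ are linearly dependent over $\R(w)$. For $h\in A_*$ and $y\in A$,
\begin{equation}\label{clifford}
\mu^1(h,y)=0\qquad\mbox{and}\qquad|\mu(h,y)|^2=|h|^2|y|^2-\langle h,y\rangle^2.
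\end{equation}
\end{corollary}

\begin{proof}
If $\mu$ vanishes on independent vectors $(a,x)$ and $(b,y)$, we may again assume $b=0$. The inner product with $y$ then gives $a\langle y,y\rangle=0$. So $a=0$, which contradicts Lemma~\ref{doubling}(a). The identities~(\ref{clifford}) follow from Lemma~\ref{doubling}(b), because $x\times y$ is orthogonal to $ay-bx$.
\end{proof}

\section{The construction of the bilinear map}\label{construction}
We now prove Theorem~\ref{main}. We first write down a singular bilinear map of the required size, whose zeros are completely understood. Along its zeros, the normal bundle of $\P^m$ appears as a cokernel of the derivative. We then use normal vector fields on $\P^m$ to remove the zeros. These fields are polynomials of high degree, so they have to be simulated by a chain of bilinear terms, in the manner of Higman's linearization trick~\cite{Higman}.

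\medskip\noindent
{\bf Normal fields.} Let $H$ be a Euclidean space of dimension $m+1$, and put
$$C=\Lambda^2H\oplus\R^{2m+1},\qquad q=\dim C-\TC(\P^m)\geq1.$$
As $h$ runs over the unit vectors of $H$, the subspaces $h\wedge H\subset C$ form a bundle over $\P^m$. It is the tangent bundle, via the map that sends $f\in\mathrm{Hom}(\R h,h^\perp)$ to $h\wedge f(h)$. The quotient $C/(h\wedge H)$ thus represents the stable normal bundle, which is also represented by a bundle of rank $\TC(\P^m)-m$. The quotient has rank greater than $m$, so it is isomorphic to the sum of that bundle and a trivial bundle of rank $q$.

Lift the resulting $q$ sections to even maps $S^m\to C$, approximate them by even polynomials, and homogenize with powers of $|h|^2$. We obtain homogeneous polynomial maps $F_0,\ldots,F_{q-1}\colon H\to C$, of a common degree $2g\geq2$, such that
\begin{equation}\label{independent}
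F_0(h),\ldots,F_{q-1}(h)\ \mbox{ are linearly independent modulo }h\wedge H\mbox{ for }|h|=1.
\end{equation}
Expanding in monomials gives an identity
\begin{equation}\label{monomials}
\sum_{i=0}^{q-1}\tau_iF_i(h)=\sum_{\nu\in I}\tau_{i(\nu)}\,e_\nu\prod_{l=1}^g\langle a_{\nu,l},h\rangle\langle b_{\nu,l},h\rangle\qquad(\tau\in\R^q),
\end{equation}
where $I$ is a finite set, $e_\nu\in C$, and $a_{\nu,l},b_{\nu,l}\in H$.

Choose $j\geq m$ with $2^j>(m+1)+(m+1)^2g|I|$, and put $K=j+q$. These choices depend only on $m$. Take $A$, $W$ and $\mu$ as in Corollary~\ref{mu}, and identify $H$ isometrically with a subspace of $A_*$. Given $N\geq1$, put $M=2^qN$. Writing $x_i$ for the coefficient of $w^i$ in $x$, let
$$V=\{x\in A[w]:\ \deg x\leq M,\ x_M\in H\}.$$
Then $\dim V=m+2^KN+1$.

\medskip\noindent
{\bf Equations for proportional pairs.} The forms $B_i$ below are a variant of the modified polynomial multiplications of~\cite{Milgram,Lam68}. For $i\geq0$ put $\zeta=w^{2^i}$, and write $x=\sum_{0\leq d<2^i}w^dx^{(d)}(\zeta)$. Define $B_i(x,y)\in\R[s]$ by
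$$2\zeta\,B_i(x,y)(\zeta^2)=\sum_d\Bigl(\langle x^{(d)}(-\zeta),y^{(d)}(\zeta)\rangle-\langle x^{(d)}(\zeta),y^{(d)}(-\zeta)\rangle\Bigr).$$
For $x,y\in V$, this polynomial has degree less than $M_i=\lfloor M/2^i\rfloor$. Put also $B_\infty(x,y)=\sum_i\langle x_i,y_i\rangle\in\R$.

For $i<q$, choose a monic polynomial $p_i$ of degree $M_i-1$ whose roots are all real, negative and simple. Write $B_i=\tau_ip_i+B_i'$, where $\tau_i$ is a real bilinear form and $\deg B_i'<M_i-1$. Set
$$\tau=(\tau_0,\ldots,\tau_{q-1}),\qquad\Theta=(B_0',\ldots,B_{q-1}',B_q,B_{q+1},\ldots,B_\infty).$$
Since $\sum_iM_i=2M-\alpha(N)$, the map $\Theta$ has $2M-\alpha(N)+1-q$ real components.

Let $\Sigma\subset V\times V$ be the set of pairs $(hu,hv)$, where $h\in H$ is a unit vector and $u,v\in\R[w]$ are coprime with $\max(\deg u,\deg v)=M$. This is an open set of rank one tensors in $H\otimes\R^{2M+2}$, hence a submanifold. Let $\Sigma^*$ be the open subset of $\Sigma$ on which $\tau\neq0$.

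\begin{lemma}\label{zeros}
If nonzero vectors $x,y\in V$ are linearly dependent over $\R(w)$ and $\Theta(x,y)=0$, then $(x,y)\in\Sigma^*$.
\end{lemma}

\begin{proof}
Write $y=\rho x$. The function $\rho$ is not constant, since $B_\infty(x,y)=0$. Let $i$ be maximal with $\rho\in\R(\zeta)$, where $\zeta=w^{2^i}$, and write $\rho=v(\zeta)/u(\zeta)$ in lowest terms. Then $x=hu(\zeta)$ and $y=hv(\zeta)$ for some nonzero $h\in A[w]$. This gives a factorization $B_i(x,y)=RD$, where
$$R(\zeta^2)=\sum_d\langle h^{(d)}(-\zeta),h^{(d)}(\zeta)\rangle,\qquad2\zeta D(\zeta^2)=u(-\zeta)v(\zeta)-u(\zeta)v(-\zeta).$$
For purely imaginary $\zeta$, the first sum is a sum of squared Hermitian norms. So $R$ is nonzero, and is nonnegative on the negative real axis. The maximality of $i$ gives $D\neq0$.

Hence $B_i(x,y)\neq0$. As $\Theta(x,y)=0$, we must have $i<q$ and $RD=\tau_i(x,y)p_i$ with $\tau_i(x,y)\neq0$. Every nonconstant factor of $p_i$ changes sign on the negative axis, so $R$ is constant and $\deg D=M_i-1$. But $\deg D<\max(\deg u,\deg v)$. Thus $u$ or $v$ has degree $M_i$ in $\zeta$, which is degree $2^iM_i=M$ in $w$. It follows that $h$ is constant, and it lies in $H$ because $x_M$ and $y_M$ do.
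\end{proof}

\noindent
{\bf The unperturbed map.} Let $U$ be the direct sum of $C$ and the space of polynomials in $W[w]$ of degree less than $2M$. Define $\Phi_0\colon V\times V\to U$ by
$$\Phi_0(x,y)=\bigl(\mu(x,y)\bmod w^{2M},\ \ x_M\wedge y_M\bigr).$$
The number of real components of $(\Phi_0,\Theta)$ is
\begin{equation}\label{count}
(2^j-1)2M+\dim C+2M-\alpha(N)+1-q=\TC(\P^m)+2^{K+1}N-\alpha(N)+1.
\end{equation}
By~(\ref{clifford}), $\mu(x,y)$ has degree at most $2M$, and its coefficient of $w^{2M}$ is $\mu^0(x_M,y_M)$. So $\Phi_0(x,y)=0$ implies $\mu(x,y)=0$. By Corollary~\ref{mu} and Lemma~\ref{zeros}, every zero of $(\Phi_0,\Theta)$ on the product of unit spheres $S(V)\times S(V)$ lies in $\Sigma^*$. Note also that $\Phi_0$ vanishes on all of $\Sigma$.

Let $p=(hu,hv)\in\Sigma$. For $\xi=(\dot x,\dot y)\in V\times V$ put $\kappa=u\dot y-v\dot x\in A[w]$. Then $\deg\kappa\leq2M$ and $\kappa_{2M}\in H$, and the derivative of $\Phi_0$ at $p$ is
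\begin{equation}\label{derivative}
d_p\Phi_0(\xi)=\bigl(\mu^0(h,\kappa)\bmod w^{2M},\ \ h\wedge\kappa_{2M}\bigr).
\end{equation}

\begin{lemma}\label{clean}
If $d_p\Phi_0(\xi)=0$, then $\xi\in T_p\Sigma$.
\end{lemma}

\begin{proof}
By~(\ref{clifford}) and~(\ref{derivative}), every coefficient of $\kappa$ is a multiple of $h$. The components orthogonal to $h$ therefore satisfy $u\dot y^\perp=v\dot x^\perp$. Since $u$ and $v$ are coprime, $\dot x^\perp=\dot hu$ and $\dot y^\perp=\dot hv$ for some $\dot h\in A[w]$. One of $u,v$ has degree $M$, so $\dot h$ is a constant vector in $H$. Thus $\xi=(\dot hu+h\dot u,\dot hv+h\dot v)$ for real polynomials $\dot u,\dot v$ of degree at most $M$.
\end{proof}

\noindent
{\bf The perturbation.} Choose unit vectors $s_{\nu,l}\in A$, for $\nu\in I$ and $1\leq l\leq g$, which are orthogonal to $H$ and for which the subspaces $\mu(H,s_{\nu,l})\subset W$ are mutually orthogonal. They can be chosen one at a time: each earlier vector imposes at most $(m+1)^2$ linear conditions on the next, and $j$ was taken large enough for this. Polarizing~(\ref{clifford}), we get for each $s=s_{\nu,l}$
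\begin{equation}\label{polar}
\langle\mu(h,y),\mu(h,s)\rangle=|h|^2\langle y,s\rangle,\qquad\langle\mu(b,s),\mu(h,s)\rangle=\langle b,h\rangle,
\end{equation}
whenever $h,b\in H$ and $y\in A$.

Put $m_{\nu,l}=\mu(b_{\nu,l},s_{\nu,l})\in W$, regarded as a constant polynomial. Define real bilinear forms
$$\beta_{\nu,l}(x,y)=\langle a_{\nu,l},x_0\rangle\langle s_{\nu,l},y_0\rangle-\langle a_{\nu,l},y_0\rangle\langle s_{\nu,l},x_0\rangle.$$
They vanish on $\Sigma$, and $d_p\beta_{\nu,l}(\xi)=\langle a_{\nu,l},h\rangle\langle s_{\nu,l},\kappa_0\rangle$. Finally, define bilinear maps $V\times V\to U$ by
\begin{align*}
\Psi&=\Bigl(\sum_{\nu}\sum_{l=1}^{g-1}\beta_{\nu,l}\,m_{\nu,l+1},\ \ \sum_\nu\beta_{\nu,g}\,e_\nu\Bigr),\\
\Delta&=\Bigl(\sum_\nu\tau_{i(\nu)}\,m_{\nu,1},\ \ 0\Bigr),
\end{align*}
and put $\Phi_\varepsilon=\Phi_0-\varepsilon\Psi$. Every $\Phi_\varepsilon$ vanishes on $\Sigma$.

\begin{lemma}\label{chainlemma}
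Let $\varepsilon\neq0$, $p\in\Sigma^*$ and $\theta\in\R$. If $d_p\Phi_\varepsilon(\xi)=\theta\Delta(p)$, then $\theta=0$ and $\xi\in T_p\Sigma$.
\end{lemma}

\begin{proof}
Put $\theta_{\nu,1}=\theta\,\tau_{i(\nu)}(p)$, and $\theta_{\nu,l+1}=\varepsilon\,d_p\beta_{\nu,l}(\xi)$ for $1\leq l\leq g$. By~(\ref{derivative}), the constant term and the $C$-component of the given equation read
$$\mu(h,\kappa_0)=\sum_\nu\sum_{l=1}^g\theta_{\nu,l}\,m_{\nu,l},\qquad h\wedge\kappa_{2M}=\sum_\nu\theta_{\nu,g+1}\,e_\nu.$$
Take the inner product of the first equation with $\mu(h,s_{\nu,l})$. By~(\ref{polar}) and the choice of the vectors $s_{\nu,l}$, we get $\langle\kappa_0,s_{\nu,l}\rangle=\theta_{\nu,l}\langle b_{\nu,l},h\rangle$. Therefore
$$\theta_{\nu,l+1}=\varepsilon\,\langle a_{\nu,l},h\rangle\langle b_{\nu,l},h\rangle\,\theta_{\nu,l}.$$
In view of~(\ref{monomials}), the second equation becomes
$$h\wedge\kappa_{2M}=\varepsilon^g\,\theta\sum_i\tau_i(p)F_i(h).$$
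Since $\tau(p)\neq0$, condition~(\ref{independent}) forces $\theta=0$. Then all the $\theta_{\nu,l}$ vanish, so $d_p\Psi(\xi)=0$, and Lemma~\ref{clean} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{main}}]
If points $p_n\in V\times V$ converge to $p\in\Sigma^*$, then for large $n$ we can write $p_n=p_n'+\xi_n$, with $p_n'\in\Sigma^*$, with $\xi_n$ normal to $\Sigma$ at $p_n'$, and with $\xi_n\to0$. Since $\Phi_\varepsilon$ is bilinear and vanishes on $\Sigma$,
\begin{equation}\label{taylor}
\Phi_\varepsilon(p_n)=d_{p_n'}\Phi_\varepsilon(\xi_n)+O(|\xi_n|^2),
\end{equation}
uniformly for $|\varepsilon|\leq1$. We pass to subsequences below without comment.

We first claim that, for small $\varepsilon>0$, all zeros of $(\Phi_\varepsilon,\Theta)$ on $S(V)\times S(V)$ lie in $\Sigma^*$. Otherwise there are zeros $p_n\notin\Sigma^*$ for a sequence $\varepsilon_n\to0$. They converge to a zero $p$ of $(\Phi_0,\Theta)$, which lies in $\Sigma^*$, and $\xi_n\neq0$. Divide~(\ref{taylor}) by $|\xi_n|$. In the limit we get a unit normal vector in the kernel of $d_p\Phi_0$, contrary to Lemma~\ref{clean}.

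Fix such an $\varepsilon$. We claim that $(\Phi_\varepsilon-\delta\Delta,\Theta)$ is nonsingular for small $\delta>0$. Otherwise it has zeros $p_n\in S(V)\times S(V)$ for a sequence $\delta_n\to0$. They converge to a point $p\in\Sigma^*$, by the first claim. Divide the equation $\Phi_\varepsilon(p_n)=\delta_n\Delta(p_n)$ by $|\xi_n|+\delta_n$, and use~(\ref{taylor}). In the limit,
$$d_p\Phi_\varepsilon(\xi)=\theta\Delta(p),$$
where $\xi$ is normal to $\Sigma$ and $|\xi|+\theta=1$. This contradicts Lemma~\ref{chainlemma}. The theorem follows from the count~(\ref{count}).
\end{proof}

\section{The obstruction to axial maps}\label{obstruction}
To deduce Theorem~\ref{sharp} from Theorem~\ref{main}, we need axial maps that come close to~(\ref{davis}). We show that each widely separated binary digit raises the Adams filtration of the obstruction, and then apply a vanishing line of slope $1/6$. Cohomology and Adams filtrations are taken mod $2$.

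\medskip\noindent
{\bf The obstruction class.} Let $G=\Z/2\times\Z/2$, so that $H^*(BG)=\F_2[x,y]$. Let $\eta_1,\eta_2$ be the Hopf line bundles over $BG=\P^\infty\times\P^\infty$, and put $\eta_3=\eta_1\otimes\eta_2$. For $r\geq1$ and $n\geq0$ consider the Thom spectrum
$$X(r,n)=BG^{\,n\eta_3-r\eta_1-r\eta_2},$$
whose bottom cell has dimension $n-2r$. Thus $X(r,0)=P_{-r}\wedge P_{-r}$, where $P_{-r}$ is the stunted projective spectrum with cells in dimensions at least $-r$. Zero sections give maps $X(r',n')\to X(r,n)$ for $r'\geq r$ and $n'\leq n$.

The manifold $\P^{r-1}\times\P^{r-1}$ has stable tangent bundle $r\eta_1+r\eta_2-2$, so it defines a class $z(r,0)\in\pi_{-2}X(r,0)$. Let $z(r,n)$ be its image in $\pi_{-2}X(r,n)$. These classes are compatible under the maps above. Moreover $z(r,n)$ is the normal bordism class, taken in $BG$, of the zero set of a generic section of $n\eta_3$ over $\P^{r-1}\times\P^{r-1}$. The inclusion of this manifold in $BG$ is $(r-1)$-connected. So Lemma~\ref{kosch} gives
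\begin{equation}\label{criterion}
n>r\ \mbox{ and }\ z(r,n)=0\quad\Longrightarrow\quad\TC(\P^{r-1})\leq n-1.
\end{equation}
For odd $r$, the homotopy groups of $X(r,0)$ are finite $2$-groups. Hence $z(r,n)$ is then $2$-power torsion, and its vanishing can be checked $2$-locally.

\medskip\noindent
{\bf Adding a binary digit.}

\begin{lemma}\label{digit}
Let $r$ be odd. If $z(r,n)$ has Adams filtration at least $f$, then $z(r+2^L,n+2^{L+1})$ has Adams filtration at least $f+1$ for all large $L$.
\end{lemma}

\begin{proof}
The stable cohomotopy ring $\pi^0(BG_+)$ acts on all the spectra $X(r,n)$, compatibly, through the Thom diagonal. An element acts on mod $2$ homology as multiplication by its degree. We first show that
\begin{equation}\label{onto}
\pi^0(BG_+)\to\varprojlim_R\pi_{-2}X(R,0),\qquad\vartheta\mapsto\bigl(\vartheta\,z(R,0)\bigr)_R,
\end{equation}
is onto.

Let $D_R$ be the $(-1)$-skeleton of $P_{-R}$. It is the desuspension of the dual of $\P^{R-1}_+$, and $P_{-R}/D_R=\P^\infty_+$. By Atiyah duality, (\ref{onto}) is induced by the inclusions $D_R\wedge D_R\to X(R,0)$. The cofiber of such an inclusion is built from two copies of $D_R\wedge\P^\infty_+$ and one copy of $\P^\infty_+\wedge\P^\infty_+$. The homotopy limit of the spectra $D_R\wedge\P_+^\infty$ is the desuspension of the function spectrum $F(\P^\infty_+,\P^\infty_+)$. That function spectrum is connective, by the Segal conjecture~\cite{AGM,LMM}. So the homotopy limit of the cofibers has trivial $\pi_{-2}$, and~(\ref{onto}) is onto.

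The groups in the inverse system are finite for odd $R$. We can therefore fix an odd $R>r$ such that the image of $\pi_{-2}X(R,0)$ in $\pi_{-2}X(r,0)$ is the image of the limit, namely $\pi^0(BG_+)\,z(r,0)$.

Take $L$ so large that the bundles $2^L\eta_i$ are trivial over the $(2R+2)$-skeleton of $BG$. Over this skeleton, trivializations identify the sequence
$$X(R+2^L,2^{L+1})\to X(r+2^L,2^{L+1})\to X(r+2^L,n+2^{L+1})$$
with $X(R,0)\to X(r,0)\to X(r,n)$. Restricting to the skeleton removes only cells of dimension greater than $2$, so it changes neither $\pi_{-2}$ nor its Adams filtration. Under this identification, for some $\vartheta\in\pi^0(BG_+)$,
$$z(r+2^L,2^{L+1})=\vartheta\,z(r,0),\qquad z(r+2^L,n+2^{L+1})=\vartheta\,z(r,n).$$

Now evaluate the product of $(xy)^{r-1}$ and the Thom class. On $z(r,0)$ its value is $1$. On $z(r+2^L,2^{L+1})$ its value is the coefficient of $(xy)^{2^L}$ in $(x+y)^{2^{L+1}}$, which is $0$. So $\vartheta$ has even degree. It therefore acts trivially on homology, and raises Adams filtration.
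\end{proof}

\noindent
{\bf The vanishing line.} Recall the operations $P^s_t$, $s<t$, of the Steenrod algebra. Those of degree less than $7$ are $Q_0$, $Q_1$ and $P_2^1$. We use three known results.
\begin{itemize}
\item[(i)] If a module over the Steenrod algebra is concentrated in nonnegative degrees and has no Margolis homology for these three operations, then its groups $\mathrm{Ext}^{s,t}$ vanish for $s\geq(t-s)/6+b_0$, where $b_0$ is an absolute constant~\cite{AD}.
\item[(ii)] For $2$-complete connective spectra, the existence of a vanishing line of a given slope at some page of the Adams spectral sequence is preserved by suspensions, cofibers and retracts~\cite{HPS}.
\item[(iii)] There is a finite $2$-local spectrum $DA(1)$ with only even cells, whose cohomology is the double of the algebra $A(1)$ as an $A(2)$-module~\cite{Mathew}. In particular it has no $P_2^1$-homology.
\end{itemize}

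\begin{lemma}\label{vanishing}
There is an integer $c_0$ with the following property. If $r\equiv3$ and $n\equiv1\bmod4$, and $z(r,n)$ has Adams filtration at least $(2r-n)/6+c_0$, then $z(r,n+4)=0$.
\end{lemma}

\begin{proof}
Localize at $2$. Let $X$ be $X(r,n)$, suspended so that its Thom class $\mathcal U$ has degree $0$. Put $\gamma=x^2+xy+y^2$.

We begin with the Margolis homology of $X$. All three line bundles occur with odd multiplicity. So, as a module over $Q_0$ and $Q_1$, $H^*(X)$ is a shifted copy of the ideal $J=(xy(x+y))$ in $\F_2[x,y]$. Restriction to the three subgroups of order two embeds $\F_2[x,y]/J$ in $\F_2[t]^3$, and is bijective in degrees at least $2$. From this one reads off the following bases:
$$\begin{array}{c|cc}
&Q_0\mbox{-homology}&Q_1\mbox{-homology}\\ \hline
\F_2[x,y]&1&1,\ x^2,\ y^2,\ x^2y^2\\
\F_2[x,y]/J&1,\ xy&1,\ x^2,\ y^2,\ x^2y^2,\ xy.
\end{array}$$
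By the long exact sequence, the $Q_i$-homology of $J$ is spanned by $Q_i(xy)$. Since $Q_0(xy)=xy(x+y)$ and $Q_1(xy)=\gamma\,xy(x+y)$, the $Q_0$-homology of $H^*(X)$ is spanned by $\mathcal U$, and its $Q_1$-homology by $\gamma\,\mathcal U$. Note also that
$$Q_1\mathcal U=Q_0(\gamma\,\mathcal U)=xy(x+y)\,\mathcal U.$$

Next we realize these classes by a three-cell complex. The bundle $\eta_1+\eta_2+\eta_3$ comes from a representation of the alternating group $A_4\supset G$. By the transfer, the Thom spectrum over $BA_4$ is a retract of the one over $BG$, with cohomology $\F_2[x,y]^{\Z/3}\,\mathcal U$. Its homology groups in degrees $0,1,2$ are $\Z_{(2)},0,\Z/2$. So it has a minimal cell structure containing a subcomplex $Y=S^0\cup e^2\cup e^3$, where $e^3$ is attached to $e^2$ with degree $2$.

The bundles $4\eta_i$ are trivial over the $3$-skeleton of $BG$. By the congruences on $r$ and $n$, the $3$-skeleton of $X$ is therefore that of $BG^{\,\eta_1+\eta_2+\eta_3}$. We obtain a map $Y\to X$ under which $\mathcal U$, $\gamma\,\mathcal U$ and $Q_1\mathcal U$ pull back to a basis of $H^*(Y)$. This map is onto in cohomology, and it is an isomorphism on $Q_0$- and $Q_1$-homology. Hence its cofiber $Z(r,n)$ is connective and has no $Q_0$- or $Q_1$-homology.

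Let $Z$ be the $2$-completion of the wedge of all the spectra $Z(r,n)$. The coproduct of $P_2^1$ is $P_2^1\otimes1+Q_1\otimes Q_1+1\otimes P_2^1$, and $Q_1$ acts trivially on $H^*(DA(1))$. So the K\"unneth formula shows that each $Z(r,n)\wedge DA(1)$ satisfies the hypothesis of~(i). As $b_0$ is absolute, $Z\wedge DA(1)$ has a vanishing line of slope $1/6$.

By~(ii), the finite $2$-local spectra $E$ for which $Z\wedge E$ has such a line at some page form a thick subcategory. It contains $DA(1)$, whose rational homology is nonzero. By the thick subcategory theorem~\cite{HS}, it contains the sphere. Thus there is an integer $c_0$, independent of $r$ and $n$, such that every element of $\pi_iZ(r,n)$ of Adams filtration at least $i/6+c_0$ is zero.

The class $z(r,n)$ lies in $\pi_{2r-n-2}X$. Under our hypothesis it maps to zero in $Z(r,n)$, so it comes from $Y$. With the same suspension, $X(r,n+4)$ is $3$-connected. The map from $Y$ to it is therefore null, and $z(r,n+4)=0$.
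\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{sharp}}]
Only the last inequality needs proof. Choose $r_0\in\{2a-1,2a+1\}$ with $r_0\equiv3\bmod4$. Let $n_0$ be the least integer congruent to $1$ modulo $4$ for which $(2r_0-n_0)/6+c_0\leq a-2$. Then
$$n_0\leq-2a+6c_0+17.$$
Put $k'=2^{l_1}+\cdots+2^{l_{a-1}}$, $r=r_0+2k'$ and $n=n_0+4k'$. For large $l_1$ we have $r\equiv3$ and $n\equiv1\bmod4$, and also $n>r$.

Start with the class $z(r_0+2^{l_1+1},n_0+2^{l_1+2})$, and apply Lemma~\ref{digit} with $L=l_2+1,\ldots,l_{a-1}+1$ in turn. This shows that $z(r,n)$ has Adams filtration at least $a-2$. Since $2r-n=2r_0-n_0$, Lemma~\ref{vanishing} gives $z(r,n+4)=0$. By~(\ref{criterion}) and restriction of axial maps,
$$\TC(\P^{2k'+2a-2})\leq\TC(\P^{r-1})\leq n+3\leq4k'-2a+6c_0+20.$$

Finally, apply Theorem~\ref{main} to $\P^{2k'+2a-2}$ with $2^KN=2^{l_a+1}$, which is possible for large $l_a$. For $m=2k+2a-2$ it gives
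$$\Bil(m)\leq4k-2a+6c_0+19=2m-6a+6c_0+23.$$
So we may take $c=6c_0+23$.
\end{proof}

\end{document}
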